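\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tor}{\mathrm{tor}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Griffin--Ono class number bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin and Ono used the rational points of a rank $r\geq 1$ elliptic curve to obtain explicit lower bounds of size $(\log D)^{\frac r2}$ for certain class numbers $h(-D)$. We give a short proof of their bounds, with the same hypotheses and constants. No quadratic forms are constructed. Points of small height are separated directly in the class group, using only the fact that the integers of $\Q(\sqrt{-D})$ have imaginary parts in $\frac{\sqrt D}{2}\Z$.
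\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{Intro}

Let $-D<0$ be a fundamental discriminant, and let $h(-D)$ be the number of ideal classes of $\Q(\sqrt{-D})$. The problem of bounding $h(-D)$ from below goes back to Gauss. Siegel \cite{Siegel} showed that $h(-D)\gg_\varepsilon D^{\frac12-\varepsilon}$, with an ineffective constant. For four decades the best effective bound valid for all $D$ was the one due to Goldfeld, Gross, Zagier and Oesterl\'e \cite{Goldfeld,GZ,Oesterle}, which grows slightly more slowly than $\log D$. The recent exclusion of Landau--Siegel zeros by OpenAI \cite{OpenAI}, simplified by Kerr \cite{Kerr} and Granville \cite{Granville} among others, gives $h(-D)\gg \sqrt D/\log D$ effectively.

In 2020, Griffin and Ono \cite{GO} obtained explicit bounds for special discriminants by turning rational points on an elliptic curve into ideal classes. The purpose of this note is to simplify their proof. To state their results, we fix an elliptic curve
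\[
E:\quad y^2=f(x):=x^3+a_4x+a_6\qquad (a_4,a_6\in\Z)
\]
for which $E(\Q)$ has rank $r\geq 1$. We assume that $u$ and $v\neq 0$ are integers with
\begin{equation}\label{twist}
-D\cdot\left(\frac v2\right)^2=f(u).
\end{equation}
In other words, $(u,v)$ is an integral point on a model of the quadratic twist of $E$ by $-D$.

The bounds involve the torsion subgroup $E_{\tor}(\Q)$, the $j$-invariant $j(E)$, the discriminant $\Delta(E)$, and the volume $\Omega_r$ of the unit ball in $\R^r$. They also involve the Weil height $h_W$, the regulator $R_\Q(E)$ and the diameter $d(E)$, which are defined in Section~\ref{Heights}. Put
\[
c(E):=\frac{|E_{\tor}(\Q)|}{\sqrt{R_\Q(E)}}\cdot\Omega_r,\qquad
\delta(E):=\frac18h_W(j(E))+\frac1{12}h_W(\Delta(E))+\frac53,
\]
and
\begin{equation}\label{T}
T:=\frac14\log\left(\frac{D}{(1+|u|)^2}\right)-\delta(E).
\end{equation}

\begin{theorem}[Theorem 1.1 of \cite{GO}]\label{General}
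Suppose that \eqref{twist} holds and that
\begin{equation}\label{range}
(1+|u|)^2\exp\big(4\delta(E)+d(E)\big)<D\leq\frac{(1+|u|)^2u^2}{v^4}.
\end{equation}
Then
\[
h(-D)\geq\frac{c(E)}2\left(T^{\frac r2}-r\sqrt{d(E)}\cdot T^{\frac{r-1}2}\right).
\]
\end{theorem}

The choice $(u,v)=(-t,1)$ leads to the family $D_E(t):=4(t^3+a_4t-a_6)$.

\begin{theorem}[Theorem 1.2 of \cite{GO}]\label{MainThm}
For each $\varepsilon>0$ one can effectively compute a number $N(E,\varepsilon)<0$ with the following property. If $t\in\Z$ and $-D_E(t)<N(E,\varepsilon)$ is a fundamental discriminant, then
\[
h(-D_E(t))\geq\frac12\left(\frac{c(E)}{\sqrt{12^r}}-\varepsilon\right)\big(\log D_E(t)\big)^{\frac r2}.
\]
\end{theorem}

The main work in \cite{GO} is its Theorem 2.1, which attaches a binary quadratic form of discriminant $-D$ to each point of $E(\Q)$. That construction removes two greatest common divisors and solves an auxiliary congruence in two parity cases. One must then check that the form is integral, and study its leading coefficient under $\operatorname{SL}_2(\Z)$. The sequels by Griffin, Ono and Tsai \cite{GOT,GOT2} quote this construction. Blum, Choi, Hoey, Iskander, Lakein and Martinez \cite{BCHILM} treat a family of discriminants for which the forms are easier to write down, and they use Bhargava cubes to show that their map is a homomorphism.

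We dispense with the forms. To a point $P$ we attach an ideal $\fa_P$ given by two generators, so that there is no integrality to check. We never determine its norm, its content or a $\Z$-basis. Instead, we read off from a relation $\fa_{P'}=\lambda\fa_P$ that certain numbers are algebraic integers, and we look at their imaginary parts. This treats all $D$ and $v$ at once. It requires neither reduction nor composition of forms, nor the factorization of ideals.

\begin{remark}
The formula for $\fa_P$ is not new. For suitably primitive points, and in the order $\Z[\sqrt{f(u)}]$, it goes back to Buell and Soleng \cite{Buell,Soleng} (see also \cite{BuellCall,Gillibert}). Our contribution is the direct comparison of these ideals, for arbitrary points and in the maximal order, in the proof of Theorem~\ref{Separation}. The first step of that proof is the counterpart for ideals of a classical estimate in reduction theory. Its last step, on small multiples of $u$, is taken from \cite{GO}, as is the plan of counting points of bounded height.
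\end{remark}

\begin{remark}
As an estimate for large $D$, Theorem~\ref{MainThm} is superseded by \cite{OpenAI,Kerr,Granville}. Those proofs combine an auxiliary polynomial or determinant, a nonvanishing lemma, and estimates for sums over primes. Nothing from them is used here, and no result of \cite{GO} is assumed. We quote only standard facts about $E(\Q)$ and its heights.
\end{remark}

In Section~\ref{Ideals} we define the ideals and show that they separate points of small height. In Section~\ref{Heights} we count these points, and in Section~\ref{Proofs} we deduce the two theorems.

\section{Rational points and ideal classes}\label{Ideals}

Let $\OO$ be the ring of integers of $\Q(\sqrt{-D})$, and let $\theta:=\frac v2\sqrt{-D}$. By \eqref{twist} we have $\theta^2=f(u)\in\Z$, and so $\theta\in\OO$. Every element of $\OO$ has imaginary part in $\frac{\sqrt D}2\Z$. We use this in two ways.
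\begin{enumerate}
\item[(a)] If $z\in\OO$ and $|z|<\sqrt D/2$, then $z\in\Q$.
\item[(b)] If $p,q\in\Q$ and $p+q\theta\in\OO$, then $qv\in\Z$.
\end{enumerate}

Write an affine point of $E(\Q)$ as $P=(\frac A{C^2},\frac B{C^3})$, with $A,B,C\in\Z$ and $\gcd(A,C)=1$. Its naive height is $H(P):=\max(|A|,C^2)$. The integer
\[
n:=A-uC^2
\]
is nonzero, because $f(u)<0\leq f(A/C^2)$. It is also prime to $C$, so we may reduce $P$ modulo $n$. The result is $(u,b)$ for some $b\in\Z$, and the equation of $E$ gives $b^2\equiv f(u)\pmod n$. For the point at infinity we take $A=1$, $C=0$, $n=1$ and $b=0$. We define
\[
\fa_P:=n\OO+(b+\theta)\OO.
\]
Since $n$ divides $(b-\theta)(b+\theta)=b^2-f(u)$, we have
\begin{equation}\label{inclusion}
\frac{b-\theta}{n}\cdot\fa_P\subseteq\OO.
\end{equation}

\begin{theorem}\label{Separation}
Suppose that $P,P'\in E(\Q)$ both have naive height less than
\[
X:=\min\left(\frac{\sqrt D}{2(1+|u|)},\ \frac{|u|}{2v^2}\right).
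\]
If $\fa_P$ and $\fa_{P'}$ lie in the same ideal class, then $P'=\pm P$.
\end{theorem}

\begin{example}
Take the curve $y^2=x^3-16x+1$ from \cite{GO}, with $(u,v)=(-20,2)$ and $D=7679$. Here $X>2$. The point at infinity and the points $(0,1)$, $(-1,4)$, $(-2,5)$ therefore give four inequivalent ideals
\[
\OO,\qquad (20,\,1+\theta),\qquad (19,\,4+\theta),\qquad (18,\,5+\theta).
\]
Their norms are $1$, $40$, $19$ and $36$. Thus the norm of $\fa_P$ can differ from $|n|$, but this has no effect on the proof.
\end{example}

\begin{proof}[Proof of Theorem~\ref{Separation}]
Let $A',C',n',b'$ be the integers attached to $P'$, and suppose that $\fa_{P'}=\lambda\fa_P$ with $\lambda\in\Q(\sqrt{-D})^\times$. Then $\lambda n$ and $n'/\lambda$ lie in $\OO$, and their product satisfies
\[
|nn'|\leq(1+|u|)^2H(P)H(P')<D/4.
\]
By (a), one of them is rational. Hence $\lambda\in\Q$.

Next, $\fa_{P'}$ contains $\lambda(b+\theta)$ and $\lambda n$. Using \eqref{inclusion} for $P'$, we see that $\OO$ contains
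\[
\lambda(b+\theta)\qquad\text{and}\qquad\frac{\lambda n}{n'}\,(b'-\theta).
\]
By (b), the nonzero numbers $k:=\lambda v$ and $m:=\lambda vn/n'$ are integers. Exchanging $P$ and $P'$ replaces $\lambda$ by $1/\lambda$, and shows that $v/\lambda=v^2/k$ and $vn'/(\lambda n)=v^2/m$ are integers too. Hence $|k|,|m|\leq v^2$.

Finally, the identity $kn=mn'$ says that
\[
kA-mA'=u\,(kC^2-mC'^2).
\]
The left side has absolute value less than $2v^2X\leq|u|$. Therefore $kC^2=mC'^2$ and $kA=mA'$. Thus $P$ and $P'$ have the same $x$-coordinate in $\mathbb P^1(\Q)$, and so $P'=\pm P$.
\end{proof}

\section{Points of bounded height}\label{Heights}

For a fraction in lowest terms we put $h_W(p/q):=\log\max(|p|,|q|)$. For $P\in E(\Q)$ we put $h_W(P):=\log H(P)$, and we normalize the canonical height by $\widehat h(P):=\frac12\lim_{N\to\infty}h_W(NP)/N^2$. We need one half of Silverman's comparison of these heights.

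\begin{theorem}[Theorem 1.1 of \cite{Silverman}]\label{Sil}
Every $P\in E(\Q)$ satisfies
\[
\tfrac12h_W(P)\leq\widehat h(P)+\tfrac18h_W(j(E))+\tfrac1{12}h_W(\Delta(E))+0.973.
\]
\end{theorem}

Since $2(\frac53-0.973)>\log2$, it follows that
\begin{equation}\label{naive}
H(P)<\tfrac12\exp\big(2\widehat h(P)+2\delta(E)\big).
\end{equation}

The group $\Lambda:=E(\Q)/E_{\tor}(\Q)$ is a lattice in $\Lambda\otimes\R\cong\R^r$, and this space has an inner product with $\langle P,P\rangle=\widehat h(P)$ (see \cite[\S VIII.9]{AEC}). Fix any basis $P_1,\dots,P_r$ of $\Lambda$. As in \cite{GO}, we let
\[
R_\Q(E):=\det\big(\langle P_i,P_j\rangle\big)\qquad\text{and}\qquad
d(E):=\max_{e_i\in\{0,\pm1\}}2\,\widehat h\Big(\sum_{i=1}^re_iP_i\Big).
\]
The next estimate is Gauss's volume argument for lattice points in a ball. Versions of it appear in \cite{GO,GOT}.

\begin{proposition}\label{Count}
Let $\rho:=\sqrt{d(E)/8}$. For every $Y\geq\rho^2$ we have
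\[
\#\{P\in E(\Q):\widehat h(P)\leq Y\}\geq c(E)\big(\sqrt Y-\rho\big)^r.
\]
\end{proposition}

\begin{proof}
The cell $\{\sum x_iP_i:|x_i|\leq\frac12\}$ has volume $\sqrt{R_\Q(E)}$, and its translates by $\Lambda$ cover $\Lambda\otimes\R$. Its vertices, and hence all of its points, have length at most $\rho$. The ball of radius $\sqrt Y-\rho$ about the origin is therefore covered by those translates whose centers have length at most $\sqrt Y$. Comparing volumes, there are at least $\Omega_r(\sqrt Y-\rho)^r/\sqrt{R_\Q(E)}$ such centers. Each of them lifts to $|E_{\tor}(\Q)|$ points of $E(\Q)$.
\end{proof}

\section{Proofs of Theorems~\ref{General} and~\ref{MainThm}}\label{Proofs}

\begin{proof}[Proof of Theorem~\ref{General}]
If $\widehat h(P)\leq T$, then \eqref{T}, \eqref{naive} and the upper bound in \eqref{range} give
\[
H(P)<\frac{\sqrt D}{2(1+|u|)}\leq\frac{|u|}{2v^2}.
\]
By Theorem~\ref{Separation}, each ideal class contains $\fa_P$ for at most two such points. The lower bound in \eqref{range} says that $T>d(E)/4$, so Proposition~\ref{Count} applies with $Y=T$. Together with Bernoulli's inequality, it gives
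\[
h(-D)\geq\frac{c(E)}2\big(\sqrt T-\rho\big)^r\geq\frac{c(E)}2\left(T^{\frac r2}-r\rho\,T^{\frac{r-1}2}\right).
\]
The theorem follows because $\rho\leq\sqrt{d(E)}$.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{MainThm}]
Equation \eqref{twist} holds with $D=D_E(t)$ and $(u,v)=(-t,1)$. As $D\to+\infty$ we have $t\to+\infty$ and $D/(1+t)^2=4t+O(1)$. This quotient eventually lies between $\exp(4\delta(E)+d(E))$ and $t^2$, which is condition \eqref{range}. Moreover, $T=\frac14\log t+O(1)=\frac1{12}\log D+O(1)$. Theorem~\ref{General} now gives
\[
h(-D)\geq\frac{c(E)}{2\sqrt{12^r}}\,(\log D)^{\frac r2}-O\big((\log D)^{\frac{r-1}2}\big),
\]
and the error term is at most $\frac\varepsilon2(\log D)^{\frac r2}$ for large $D$. All thresholds and implied constants can be computed from $a_4$, $a_6$, $\varepsilon$ and upper bounds for $r$, $c(E)$ and $d(E)$.
\end{proof}

\noindent{\bf Two Remarks.}

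\smallskip
\noindent(1) As in \cite{GO}, we have expressed $N(E,\varepsilon)$ through invariants of $E(\Q)$. It can also be computed when no basis is known. Descent bounds $r$, and a finite search based on Theorem~\ref{Sil} finds $E_{\tor}(\Q)$ and a positive lower bound for $\widehat h$ on the remaining points. By Hermite's inequality, some basis satisfies
\[
\prod_{i=1}^r\widehat h(P_i)\leq(4/3)^{\frac{r(r-1)}2}R_\Q(E).
\]
This bounds $R_\Q(E)$ from below, and so $c(E)$ from above. Theorem~\ref{MainThm} is trivial unless $c(E)>\varepsilon$. In that case $R_\Q(E)$ is also bounded from above, and the same inequality bounds $d(E)$ for this basis.

\smallskip
\noindent(2) The factor $\frac12$ in Theorem~\ref{MainThm} can be dropped (counts without this factor also appear in \cite{BCHILM,GOT2}). Suppose that $P$ is an affine point with $\widehat h(P)\leq T$ and $\fa_{-P}=\lambda\fa_P$. Since $v=1$, the proof of Theorem~\ref{Separation} gives $\lambda=k=\pm1$. Thus $\fa_P$ contains $(b+\theta)-(-b+\theta)=2b$. By \eqref{inclusion} and (b) we get $n\mid2b$, and so $n\mid2B$. However, $n=A+tC^2>t/2$, while $|B|\ll_E H(P)^{\frac32}\ll_E t^{\frac34}$. For large $t$ this forces $B=0$, that is, $P=-P$.

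\end{document}
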